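# Absolute Minimum and Cusps of Antiferromagnetic Strength with Magnetic Field in the Hartree-Fock Hubbard Model

Claude

*Autonomous unpublished manuscript*

**abstract**

We determine how the antiferromagnetic strength of the half-filled square-lattice Hubbard model depends on a uniform magnetic flux in Hartree-Fock theory. It is proved that half a flux quantum per plaquette minimizes the strength and the band gap among all real fluxes, at every repulsion and temperature. The critical repulsion is nonzero exactly at rational fluxes $p/q$ with even $q$, where it is at most $2\pi/\ln q$ in units of the hopping. Below it, the gap has a linear cusp at $p/q$, whose slope is found exactly. At strong repulsion the undulation with flux is shown to disappear.

## I. Introduction

Hasegawa et al. [1] found that the kinetic energy of lattice electrons is lowest at one flux quantum per particle. Doh and Salk [2] turned to the half-filled Hubbard model in the Hartree-Fock approximation. For lattices of up to $36\times36$ sites they reported that the antiferromagnetic strength undulates with the flux $\phi$. It has local minima at even denominators and an absolute minimum at $\phi=1/2$.

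Hong and Salk [3] traced these minima to a nonzero critical repulsion at even denominators. Umucalılar and Iskin [4] studied the same gap equation for an attractive model and computed the threshold for even denominators up to 100. The flux dependence of a critical coupling is also considered in [5].

On the rigorous side, Bach, Lieb and Solovej [6] reduced the unrestricted Hartree-Fock problem to a staggered field, and Langmann and Lenells [7] obtained the weak-coupling gap at zero flux. Lieb [8] proved that $\phi=1/2$ minimizes the energy, and Zhang [9] gave a quantitative version for free electrons. These energy theorems do not order the magnetizations, because the gap equation involves a derivative of the energy.

Here we prove the required inequality between derivatives, for all real fluxes. We then find all zeros of the ground-state antiferromagnetic strength, and its behavior near them below the critical repulsion. To our knowledge the absolute minimum had only numerical support, and the results on irrational flux, large denominators and the cusp slope are new. No machine computation is used.

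## II. Dependence of Antiferromagnetic Strength, Band Gap and Total Energy on Magnetic Flux

### A. Hamiltonian and gap equation

We set the hopping integral and the flux quantum equal to one. At half filling,

$$H=\sum_{ij\sigma}h_{ij}C^\dagger_{i\sigma}C_{j\sigma}+U\sum_j\left(n_{j\uparrow}-\tfrac12\right)\left(n_{j\downarrow}-\tfrac12\right),\qquad U>0 .$$

On $\mathbb Z^2$ the hopping operator is $h=\sum_{|e|=1}W(e)$, where $(W(m)\psi)(x)=e^{i\pi\phi\,m\wedge x}\psi(x-m)$. Its overall sign is immaterial. With $\tau$ the trace per site,

$$W(m)W(n)=e^{i\pi\phi\,m\wedge n}W(m+n),\qquad \tau W(m)=\delta_{m,0}. \tag{1}$$

Let $\nu_\phi$ be the density of states of $h$. Its moments are sums of $\cos(2\pi\phi A)$ over closed walks of signed area $A$. Hence $\nu_\phi$ is weakly continuous, even and 1-periodic in $\phi$.

We recall the reduction of [6], on an $L\times L$ torus with $L$ even and $L\phi$ an integer. In a Hartree-Fock state the interaction equals $U\sum_j[(\langle n_j\rangle-1)^2/4-|\langle\mathbf S_j\rangle|^2]$. Drop the first term and use $-U|\mathbf S|^2=\min_{\mathbf b}(|\mathbf b|^2/U-2\mathbf b\cdot\mathbf S)$. The free energy at temperature $T$ is then at least the minimum over $(\mathbf b_j)$ of

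$$\sum_j|\mathbf b_j|^2/U+\operatorname{Tr}g\big((h-M)^2\big),\qquad M=\bigoplus_j\mathbf b_j\cdot\boldsymbol\sigma .$$

Here $g(x)=-T\ln[2\cosh(\sqrt x/2T)]$, or $-\sqrt x/2$ at $T=0$, is strictly convex. The sublattice sign conjugates $(h-M)^2$ into $(h+M)^2$. By convexity we may therefore replace $(h-M)^2$ by $h^2+|\mathbf b|^2$. Averaging over magnetic translations then replaces $|\mathbf b_j|^2$ by a constant $\Delta^2$. A staggered field of size $\Delta$ gives equality at each step.

In the thermodynamic limit one thus minimizes

$$f_\phi(\Delta)=\Delta^2/U+2\tau g(h^2+\Delta^2),$$

which is strictly convex in $\Delta^2$. Define

$$\chi_\phi(\Delta,T)=\int\frac{\tanh\left(\sqrt{E^2+\Delta^2}/2T\right)}{\sqrt{E^2+\Delta^2}}\,d\nu_\phi(E),$$

with $\tanh$ replaced by 1 at $T=0$. This function decreases strictly in $\Delta$ and $T$. The minimizer $\Delta(\phi)$ is zero if $\chi_\phi(0,T)\le2/U$, and otherwise solves

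$$\chi_\phi(\Delta,T)=2/U. \tag{2}$$

The antiferromagnetic strength of [2] is $\alpha=(\Delta/U)^2$. Zero lies in the spectrum of $h$ for every $\phi$, so the band gap is $2\Delta$. The critical repulsion is $U_c(\phi)=2/\chi_\phi(0,0)$. The Hartree-Fock Néel temperature $T_N(\phi)$ is the supremum of the $T$ with $\Delta(\phi)>0$, or zero if there are none.

### B. Results

Fractions $p/q$ are always in lowest terms.

**Theorem 1 (absolute minimum).** *If $\phi\not\equiv1/2\pmod 1$, then*

$$\chi_\phi(\Delta,T)>\chi_{1/2}(\Delta,T)\qquad\text{for all }\Delta,T\ge0. \tag{3}$$

*Consequently, for all $U$ and $T$, $\Delta(\phi)\ge\Delta(1/2)$ and $T_N(\phi)\ge T_N(1/2)$. Each inequality is strict when its left side is nonzero. Also $U_c(\phi)<U_c(1/2)$ and $\min f_\phi>\min f_{1/2}$.*

The last assertion recovers the optimal flux of [8] in the present setting. The remaining theorems concern $T=0$.

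**Theorem 2 (even denominators).** *$U_c(\phi)>0$ if and only if $\phi=p/q$ with $q$ even. In that case $U_c(p/q)\le2\pi/\ln q$.*

Thus $\alpha$ has only finitely many zeros per period, all with even $q\le e^{2\pi/U}$, and each is a strict local minimum. Every fraction with even denominator becomes such a zero once $U$ is small enough.

**Theorem 3 (cusps).** *Let $q$ be even and $U<U_c=U_c(p/q)$. As $\phi\to p/q$,*

$$\Delta(\phi)=\left(\frac{U\,U_c}{2(U_c-U)}+o(1)\right)q\,\Big|\phi-\frac pq\Big| .$$

This is a lattice form of the magnetic catalysis found for continuum Dirac fermions in [10].

**Theorem 4 (strong repulsion).** *If $U\ge17$, then $\Delta(\phi)$ decreases strictly on $[0,1/2]$.*

The proof of Theorem 1 uses the heat trace $\Theta_\phi(s)=\tau e^{-sh^2}$. We bound it from below by closed walks for small $s$, and by approximate zero modes for large $s$.

### C. Closed walks

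For $0\le\phi\le1/2$ put

$$d=1-2\phi,\qquad\gamma=\pi d,\qquad\kappa=2\cos\pi\phi=2\sin(\gamma/2).$$

For $m=a(1,1)+b(1,-1)$ with integer $a,b$, set $V(m)=(-1)^{ab+a+b}W(m)$. Equation (1) gives $V(m)V(n)=e^{-i\gamma\,m\wedge n/2}V(m+n)$ and

$$h^2=4-B-\kappa B',\qquad B=\sum_{|e|=1}V(2e),\qquad B'=\sum_{m\in\{\pm1\}^2}V(m). \tag{4}$$

A closed walk made of these long and diagonal steps has phase $e^{-i\gamma A}$. The only closed walks of length three are 24 triangles, each with two diagonal steps and $|A|=1$. Since $\cos\gamma=1-\kappa^2/2$,

$$\tau h^2=4,\qquad\tau(h^2-4)^2=4+4\kappa^2,\qquad\tau(h^2-4)^3=12\kappa^2(\kappa^2-2). \tag{5}$$

At $\phi=1/2$ the operator $h^2$ is distributed as $4-2\cos k_1-2\cos k_2$ with uniform $k$. Hence $\Theta_{1/2}(s)=e^{-4s}I_0(2s)^2$, where $I_n$ is the modified Bessel function.

The next lemma is the random-walk form of the Landau-Peierls formula.

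**Lemma 1.** *If steps $m_i=(x_i,y_i)$ with sum zero are taken in uniformly random order, then $\langle A^2\rangle\le\frac1{12}\sum x_i^2\sum y_i^2$.*

*Proof.* Write $2A=\sum_{i<j}o_{ij}\,m_i\wedge m_j$, where $o_{ij}=-o_{ji}=\pm1$ records which step comes first. Disjoint pairs are uncorrelated, and $\langle o_{ij}o_{ik}\rangle=1/3$ for $j\ne k$. As $\sum_jm_i\wedge m_j=0$, we get $4\langle A^2\rangle=(1-\frac23)\sum_{i<j}(m_i\wedge m_j)^2$. The last sum equals $\sum x_i^2\sum y_i^2-(\sum x_iy_i)^2$. ∎

**Lemma 2.** *Let $d>0$. With Bessel functions evaluated at $2s$, put $\rho=2I_1/(I_0+I_1)\in[0,1]$. Then*

$$\Theta_\phi(s)-\Theta_{1/2}(s)\ge2\kappa^2s^2e^{-4s}(I_0+I_1)^2\left[1-\frac{\gamma^2}6(4s+1-\rho)^2-\frac{\gamma^2\rho^2}{3\kappa^2}\right]. \tag{6}$$

*Proof.* By continuity we may take $\phi$ rational, so that $\tau$ is an average of matrix traces. Closed walks have an even number of diagonal steps, so

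$$\tau e^{s(B+zB')}=\sum_ja_jz^{2j}.$$

By Stahl's theorem [11], for Hermitian matrices $P,Q$ the function $z\mapsto\operatorname{Tr}e^{P+zQ}$ is the Laplace transform of a positive measure of compact support. Its even Taylor coefficients are therefore nonnegative. Hence $\Theta_\phi\ge e^{-4s}(a_0+\kappa^2a_1)$.

Consider walks with $n_x$ horizontal, $n_y$ vertical and $2j$ diagonal steps. By Lemma 1, the mean of $\cos\gamma A$ over them is at least

$$1-\gamma^2(4n_x+2j)(4n_y+2j)/24 .$$

The horizontal and vertical signs of the steps are chosen independently. In each direction the closed choices have exponential generating function

$$M_j(s)=\frac1{2\pi}\int_0^{2\pi}(2\cos k)^{2j}e^{2s\cos2k}\,dk .$$

Therefore

$$a_j\ge\frac{s^{2j}}{(2j)!}\left[M_j^2-\frac{\gamma^2}{24}(4sM_j'+2jM_j)^2\right].$$

We have $M_0=I_0$, $M_1=2(I_0+I_1)$, $M_0'=2I_1=\rho M_1/2$ and $M_1'=2M_1-2I_1/s$. Substitution gives

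$$a_0\ge I_0^2-\tfrac16\gamma^2s^2\rho^2M_1^2,\qquad a_1\ge\tfrac12s^2M_1^2\left[1-\tfrac16\gamma^2(4s+1-\rho)^2\right],$$

and (6) follows. ∎

### D. Zero modes near even denominators

We use the chiral gauge; see [12]. Write $W(e_1)+W(e_2)=(1+Z)W(e_1)$ with $Z=W(e_2)W(e_1)^*$. By (1), we may represent $W(e_1)$ as a shift on $\ell^2(\mathbb Z)$ and $Z$ as multiplication by $-e^{2\pi i\theta_n}$, where $\theta_n=\theta+n\phi$.

After removing phases, $\nu_\phi$ is the $\theta$-averaged density of states of a chain $K_\theta$ with zero diagonal. Its bond $n$ joins sites $n$ and $n+1$ and has strength

$$b_n=2|\sin\pi\theta_n| .$$

The modes constructed next are lattice versions of the domain-wall states of Jackiw and Rebbi [13].

**Lemma 3.** *Let $q$ be even and $0<\delta=q|\phi-p/q|\le1/q$. Remove every bond with $\theta_n\in[-\delta/2,\delta/2)$ modulo 1.*

*(a) The chain splits into segments of odd length, with $\delta$ segments per site.*

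*(b) Each segment has a normalized zero mode $\psi$. The mean $\bar e$ of $\|K_\theta\psi\|^2$ over segments and $\theta$ satisfies $\bar e\le2\pi^2\delta^2/3$.*

*(c) For every convex, nonnegative, nonincreasing $F$, we have $\tau F(h^2)\ge\delta F(\bar e)$.*

*Proof.* By the symmetry $\phi\to-\phi$ we may assume $\varepsilon=\phi-p/q>0$. Put $x_n=\theta+n\varepsilon$. Bond $n$ is removed exactly when $x_n\in i/q+[-\delta/2,\delta/2)$ for an integer $i$ with $np+i\equiv0\pmod q$.

These windows are disjoint. Each contains $q$ consecutive points $x_n$, and exactly one of them satisfies the congruence. Since $p$ is odd and $q$ is even, that point has $n\equiv i\pmod2$. Successive cuts thus have opposite parity and density $q\varepsilon=\delta$. This proves (a).

Label a segment $1,\dots,\ell$. Its zero mode lives on the odd sites and solves $b_m\psi_m+b_{m+1}\psi_{m+2}=0$. Then

$$\|K_\theta\psi\|^2=b_0^2\psi_1^2+b_\ell^2\psi_\ell^2\le b_0^2+b_\ell^2 .$$

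Each removed bond adjoins two segments, so $\delta\bar e\le2\int_{-\delta/2}^{\delta/2}4\sin^2\pi\theta\,d\theta\le2\pi^2\delta^3/3$. This proves (b).

The trace of $F(K_\theta^2)$ over a segment is at least $\langle\psi,F(K_\theta^2)\psi\rangle\ge F(\|K_\theta\psi\|^2)$. Averaging and applying Jensen's inequality once more gives (c). ∎

### E. The absolute minimum: proof of Theorem 1

We may take $0\le\phi<1/2$. It suffices to show that

$$D(r)=\int_0^r\big[\Theta_\phi(s)-\Theta_{1/2}(s)\big]\frac{ds}{\sqrt s}>0\qquad(0<r\le\infty). \tag{7}$$

To see this, apply Poisson summation to the Matsubara series of $\tanh$ and use Gauss's product formula. With $y=e^{-1/(4T^2s)}$,

$$\frac{\tanh(\sqrt x/2T)}{\sqrt x}=\int_0^\infty e^{-sx}w_T(s)\frac{ds}{\sqrt{\pi s}},\qquad w_T(s)=\sum_{k\in\mathbb Z}(-1)^ky^{k^2}=\prod_{j\ge1}\frac{1-y^j}{1+y^j},$$

and $w_0=1$. The weight $e^{-s\Delta^2}w_T(s)$ starts at 1 and is nonnegative and nonincreasing. It is therefore an average of indicator functions of intervals $(0,r)$. So $\sqrt\pi(\chi_\phi-\chi_{1/2})$ is an average of values $D(r)$, and (7) implies (3).

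We need two bounds at $\phi=1/2$:

$$\chi_{1/2}(0,0)<0.65,\qquad\Theta_{1/2}(s)\le\frac{0.109}s\quad(s\ge\tfrac12). \tag{8}$$

For the first, $h^2$ is distributed as $4-4\cos a\cos b$ with independent uniform angles. Put $c_n=\binom{2n}n4^{-n}\le(\pi n)^{-1/2}$. Then

$$\chi_{1/2}(0,0)=\frac12\sum_{n\ge0}c_{2n}c_n^2\le\frac12\left(1+\frac3{32}+\frac{315}{8192}+0.127\int_{5/2}^\infty x^{-3/2}dx\right)<0.647 .$$

For the second, let $G(x)=\sqrt x\,e^{-x}I_0(x)$. Bessel's equation gives $(e^{2x}G')'=-e^{2x}G/4x^2<0$. The values $I_0(1)=1.2660\ldots$ and $I_1(1)=0.5651\ldots$ give $G'(1)<0$. Hence $s\Theta_{1/2}(s)=G(2s)^2/2\le G(1)^2/2<0.109$ for $s\ge1/2$.

**Case 1: $\kappa\le2/3$.** Here $\gamma<0.68$, $d<0.217$ and $\gamma^2/\kappa^2<1.04$. Put $s_1=0.14/d>1/2$.

For $s\le s_1$ we have $4\gamma s<1.76$. The bracket in (6) is concave in $\rho$, so it suffices to test $\rho=0$ and $\rho=1$. There it is at least $1-2.44^2/6>0$ and $1-1.76^2/6-1.04/3>0$, respectively. Thus $\Theta_\phi>\Theta_{1/2}$ on $(0,s_1]$.

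For $s=us_1$ with $u\ge1$, apply Lemma 3 with $q=2$, $\delta=d$ and $F(x)=e^{-sx}$. Since $\bar es_1\le(2\pi^2/3)(0.14)d<1/5$, the bound (8) gives

$$\Theta_\phi(s)-\Theta_{1/2}(s)\ge s_1^{-1}\left(0.14\,e^{-u/5}-0.109/u\right).$$

The bracket is positive at $u=1$. It changes sign only once on $[1,\infty)$, because $ue^{-u/5}$ is unimodal. Its integral against $u^{-1/2}du$ over $[1,\infty)$ is at least $0.14(\sqrt{5\pi}-2)-0.218>0$. All its partial integrals are therefore nonnegative, and (7) follows.

**Case 2: $2/3\le\kappa\le2$.** Let $\mu_2$ be the two-point Gauss quadrature measure with the moments (5). Put $v=1+\kappa^2\in[13/9,5]$. The nodes $x_1,x_2$ satisfy

$$X:=x_1+x_2=3v-4+\frac9v,\qquad Y^2:=x_1x_2=8v-32+\frac{36}v>0 .$$

The function $e^{-sx}$ has positive fourth derivative in $x$, so it lies above its cubic Hermite interpolant at the nodes. Hence $\Theta_\phi(s)\ge\int e^{-sx}d\mu_2$.

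Consider $\omega(s)=\int e^{-sx}d\mu_2-\Theta_{1/2}(s)$. It is the Laplace transform of a compactly supported signed measure with at most four sign changes. By Descartes' rule for Laplace transforms [14], it has at most four real zeros, counted with multiplicity.

Near zero, $\omega(s)=2\kappa^2s^2+O(s^3)$. For large $s$ it is negative, since both nodes are positive while $\Theta_{1/2}(s)\sim1/(4\pi s)$. So $\omega$ changes sign exactly once on $(0,\infty)$, from positive to negative.

To prove (7) it now suffices that $\int_0^\infty\omega(s)s^{-1/2}ds>0$. By (8), this follows if

$$\int x^{-1/2}d\mu_2=\frac{X+Y-4}{Y\sqrt{X+2Y}}>0.65 .$$

For $X>4$ this expression increases in $X$ and decreases in $Y$. Note also that $Y^2$ is convex in $v$.

* If $13/9\le v\le3$, then $X\ge6\sqrt3-4>6.39$ and $Y<2.12$. The expression exceeds $4.51/(2.12\sqrt{10.63})>0.652$.
* If $3\le v\le5$, then $Y<3.9$ and $X-\frac38Y^2=8-4.5/v\ge6.5$. The expression is at least
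$$\frac{2.5/Y+3Y/8+1}{\sqrt{6.5+3Y^2/8+2Y}}\ge\frac{1+\sqrt{3.75}}{\sqrt{20.01}}>0.656 .$$

This proves (7), and hence (3).

The statements about $\Delta$, $T_N$ and $U_c$ follow from (2), (3) and the monotonicity of $\chi$. Finally, $f_\phi-f_{1/2}$ has derivative $-(\chi_\phi-\chi_{1/2})/2<0$ with respect to $\Delta^2$, and it tends to zero as $\Delta\to\infty$. It is therefore positive for every $\Delta$. ∎

### F. Even and odd denominators: proof of Theorem 2

For $\phi=p/q$ the Bloch matrix is

$$h(k)=e^{ik_1}\Sigma+e^{-ik_1}\Sigma^*+\operatorname{diag}\big(2\cos(k_2+2\pi n\phi)\big),$$

with $\Sigma$ the cyclic shift on $q$ sites. Chambers' formula [15] states that

$$\det(E-h(k))=P(E)-2\cos qk_1-2\cos qk_2 .$$

The polynomial $P$ has the parity of $q$, and $P(0)=\pm4$ for even $q$ [15].

For even $q$, an eigenvalue in $[-r,r]$ forces $|P(0)-2\cos qk_1-2\cos qk_2|=O(r^2)$. The set of such $k$ has measure $O(r^2)$. Hence $\int|E|^{-1}d\nu_{p/q}<\infty$ and $U_c(p/q)>0$.

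For the other assertions put $\lambda(\eta)=\int\ln|E-i\eta|\,d\nu_\phi$. We first derive a bound of Deift-Simon type [16]:

$$\lambda(\eta)\ge\operatorname{arsinh}(\eta/2)\qquad(\eta>0). \tag{9}$$

By continuity take $\phi=p/q$. For complex $k_1$ the anti-Hermitian part of $h(k)$ has norm at most $2\sinh|\operatorname{Im}k_1|$. So $i\eta-h(k)$ is invertible when $|\operatorname{Im}k_1|<\operatorname{arsinh}(\eta/2)$.

Write $P(i\eta)-2\cos qk_2=2\cos qz$ with $\operatorname{Im}z\ge0$. Then $\operatorname{Im}z\ge\operatorname{arsinh}(\eta/2)$. The mean of $\ln|2\cos qz-2\cos qk_1|$ over real $k_1$ is $q\operatorname{Im}z$, which proves (9).

Next we evaluate $a=\lambda(0)$.

* For odd $q$, $P(0)=0$ and the same mean gives $a=0$.
* For even $q$, Jensen's inequality gives $0\le a\le(\ln4)/q$.
* For irrational $\phi$, the Thouless formula identifies $a$ with the Lyapunov exponent of the critical almost Mathieu operator at energy zero. This exponent vanishes on the spectrum for every irrational $\phi$ [17], so $a=0$.

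Now use $|E|^{-1}=\pi^{-1}\int_0^\infty\ln(1+\eta^2/E^2)\,\eta^{-2}d\eta$ together with (9):

$$\chi_\phi(0,0)=\frac2\pi\int_0^\infty\frac{\lambda(\eta)-a}{\eta^2}\,d\eta\ge\frac2\pi\int_{2\sinh a}^\infty\frac{\operatorname{arsinh}(\eta/2)-a}{\eta^2}\,d\eta=\frac1\pi\ln\coth\frac a2 .$$

This is infinite when $a=0$. For even $q$ it exceeds $\pi^{-1}\ln q$, since $\coth(a/2)\ge2/a>q$. ∎

### G. Shape of the minima: proof of Theorem 3

We use the notation of Lemma 3 and let $\delta\to0$, with $\varepsilon>0$. The constants $c,C>0$ depend only on $q$.

Relabel a segment as $1,\dots,\ell$, so that $|\theta_0|\le\delta/2$ and $x_n=\theta_0+n\varepsilon$. Then $\ell=1/\delta+O(1)$. The midpoint $n_0=(\ell+1)/2$ has $x_{n_0}=1/(2q)+O(\delta)$. We treat the left half; the right half is symmetric.

**Decay of the zero mode.** In the left half the odd-numbered bonds are at least $c$. At fixed $x$, the product of the even-numbered bonds over $q$ consecutive sites is $2|\sin(\pi qx/2)|$. For the odd-numbered bonds it is $2|\cos(\pi qx/2)|$. For odd $m$ this gives

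$$|\psi_m/\psi_{m+q}|=|\tan(\pi qx_m/2)|+O(\delta)\le1-2\delta(n_0-m)+C\delta ,$$

where we used $\tan(\pi/4-y)\le1-4y/\pi$ on $[0,\pi/4]$. Multiplying over at most $1/\delta$ periods, we obtain

$$|\psi_m|\le C|\psi_{m'}|\,e^{-c\delta(m'-m)(n_0-m)}\qquad(m\le m'\le n_0,\ \text{both odd}). \tag{10}$$

In particular $|\psi_1|,|\psi_\ell|\le Ce^{-c/\delta}$, and so $\bar e\le Ce^{-c/\delta}$.

**The other eigenvalues.** Let $R$ be the hopping from the odd to the even sites of the segment. For even $n\le n_0$, the vector $\xi=\psi\mathbf 1_{[1,n)}/(b_{n-1}\psi_{n-1})$ is mapped by $R$ to the unit vector at $n$. The diagonal entry $(RR^*)^{-1}_{nn}$ is the least squared norm of such a vector. By (10) and its mirror image, for every even $n$,

$$(RR^*)^{-1}_{nn}\le\frac C{\delta(1+|n-n_0|)} .$$

Jensen's inequality then gives

$$\operatorname{Tr}(RR^*)^{-3/4}\le\sum_n\left[(RR^*)^{-1}_{nn}\right]^{3/4}\le C\delta^{-3/4}\ell^{1/4}\le C/\delta .$$

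So the nonzero eigenvalues of each segment satisfy $\sum|E|^{-3/2}\le C/\delta$. In particular $|E|\ge c\delta^{2/3}$ for each of them.

**Restoring the bonds.** The removed bonds form an operator of norm at most $2\pi\delta$. By Weyl's inequality, restoring them moves spectral weight by at most this amount, which is much smaller than $\delta^{2/3}$. Hence $\nu_\phi=\nu'+\nu''$, where $\nu'$ has mass $\delta$ and

$$\operatorname{supp}\nu''\subset\{|E|\ge c\delta^{2/3}\},\qquad\int|E|^{-3/2}d\nu''\le C. \tag{11}$$

Apply Lemma 3(c) with $F(x)=\max(1-x/\delta^4,0)$. It shows that all but $o(\delta)$ of the mass of $\nu'$ lies in $[-\delta^2,\delta^2]$. For fixed $u>0$, the contribution of $\nu'$ to $\chi_\phi(u\delta,0)$ therefore tends to $1/u$.

The measure $\nu''$ converges weakly to $\nu_{p/q}$. By (11), its part in $|E|<r$ contributes at most $C\sqrt r$. Therefore

$$\chi_\phi(u\delta,0)\longrightarrow\frac1u+\frac2{U_c}.$$

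Since $\chi_\phi$ decreases in $\Delta$, equation (2) forces $\Delta(\phi)/\delta\to(2/U-2/U_c)^{-1}$. ∎

### H. Strong repulsion: proof of Theorem 4

Jensen's inequality gives $2/U\ge(4+\Delta(\phi)^2)^{-1/2}$, so $\Delta(\phi)>8$. For $\Delta\ge8$,

$$\chi_\phi(\Delta,0)=\sum_{n\ge0}(-1)^nc_n\,\Delta^{-2n-1}\,\tau h^{2n}.$$

Put $\beta=2\pi\phi\in(0,\pi)$. The moments with $n\le1$ are constant, and $\tau h^4=28+8\cos\beta$.

There are $16^nc_n^2$ closed nearest-neighbor walks of length $2n$. By Lemma 1 their mean squared area is at most $n^2/12$. Also $|A\sin\beta A|\le A^2\sin\beta$ for integer $A$, and $c_n^3n^2\le0.104\,n$ for $n\ge3$. It follows that

$$-\frac{\Delta^5}{\sin\beta}\,\frac{\partial\chi_\phi}{\partial\beta}\ge3-\frac{64}3(0.104)\sum_{n\ge3}n\,4^{2-n}=3-\frac{64}3(0.104)\frac{10}9>0 .$$

Thus $\chi_\phi(\Delta,0)$ decreases strictly in $\phi$, and by (2) so does $\Delta(\phi)$. ∎

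## III. Conclusion

We have shown that $\phi=1/2$ gives the absolute minimum of the antiferromagnetic strength, the band gap and the Néel temperature, at every repulsion and among all real uniform fluxes. The ground-state strength vanishes only at finitely many even-denominator fluxes per period, and their number grows without bound as $U\to0$. Below the critical repulsion each zero is a cusp of the gap, produced by $q|\phi-p/q|$ nearly zero modes per site and spin. For $U\ge17$ only the minimum at $\phi=1/2$ survives.

The results also hold for the half-filled attractive model of [4], which has the same gap equation. They are theorems of Hartree-Fock theory and make no claim about long-range order in the exact Hubbard model. We have not classified the local minima with $\Delta>0$ that may occur for $U<17$.

## Reference

[1] Y. Hasegawa, P. Lederer, T. M. Rice and P. B. Wiegmann, Phys. Rev. Lett. 63 (1989) 907

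[2] H. Doh and S.-H. S. Salk, arXiv:cond-mat/9605177

[3] S.-P. Hong and S.-H. S. Salk, Phys. Rev. B 60 (1999) 9550; see also arXiv:cond-mat/9808328

[4] R. O. Umucalılar and M. Iskin, arXiv:1704.07755

[5] *Spin Connection Can Switch Interaction-Driven Mass Generation on Hyperbolic Lattices*, arXiv:2612.17328, supplemental material

[6] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. 76 (1994) 3

[7] E. Langmann and J. Lenells, arXiv:2501.18141

[8] E. H. Lieb, Phys. Rev. Lett. 73 (1994) 2158

[9] Q. Zhang, arXiv:2612.30156

[10] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Rev. Lett. 73 (1994) 3499

[11] H. R. Stahl, Acta Math. 211 (2013) 255; A. Eremenko, arXiv:1312.6003

[12] S. Becker, S. Jitomirskaya and I. Krasovsky, arXiv:1909.04429; references therein

[13] R. Jackiw and C. Rebbi, Phys. Rev. D 13 (1976) 3398

[14] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, Berlin, 1976), Part V

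[15] W. G. Chambers, Phys. Rev. 140 (1965) A135; M. Kohmoto, Phys. Rev. B 39 (1989) 11943

[16] P. Deift and B. Simon, Commun. Math. Phys. 90 (1983) 389

[17] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. 108 (2002) 1203
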